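\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\setlist{topsep=2pt,itemsep=4pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cO}{\mathcal{O}}
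\newcommand{\bi}{\mathbf{i}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Bott canonical bases without vanishing of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon and Yang used equivariant families of Bott-Samelson manifolds to split
the irreducible representations of a compact Lie group into lines, assuming
that the higher cohomology of certain line bundles vanishes. We determine
exactly when this conjectured vanishing holds; it already fails for $\SU(3)$.
We prove that their construction nevertheless works, for every group, every
word, and every line bundle. The reason is a division theorem for arbitrary
line bundles on log Fano families. The resulting basis is indexed by the lattice
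points of the string polytope, and for the standard word in type~A it is the
Gelfand-Tsetlin basis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}\label{sec:overview}

Let $T$ be a maximal torus of a compact connected Lie group $K$, let
$H\subset G$ be the complexifications of $T \subset K$, and let $B\supset H$ be
a Borel subgroup. We write $\alpha_1,\ldots,\alpha_r$ for the simple roots,
$s_i$ and $P_i$ for the corresponding reflections and minimal parabolic
subgroups, and $w_0$ for the longest element of the Weyl group. The torus splits
an irreducible unitary representation of $K$ into weight spaces. The problem of
finding a \textbf{canonical basis} is to continue this splitting until only lines
remain, making as few choices as one can.

A word $\bi=(i_1,\ldots,i_n)$ in $\{1,\ldots,r\}$ determines the
\textbf{Bott-Samelson manifold}
\[
 Z_\bi=P_{i_1}\times_B\cdots\times_B P_{i_n}/B ,
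\]
which maps to $G/B$ by multiplication. Let $V(\lambda)$ be the irreducible module
with highest weight $\lambda$. If $\bi$ is a reduced word for $w_0$, then the
holomorphic sections of the Borel-Weil line bundle $G\times_B\C_{-\lambda}$,
pulled back to $Z_\bi$, form the irreducible representation $V(\lambda)^*$
\cite{demazure}. Bott proposed to split this space using an $n$-dimensional
torus that acts on $Z_\bi$. That action is not holomorphic. It becomes so when
$Z_\bi$ is degenerated to a toric manifold, the \textbf{Bott tower}, but the
degeneration changes the space of sections; see Grossberg and
Karshon~\cite{GK} and Pasquier~\cite{pasquier}.

Karshon and Yang \cite{KY} placed both manifolds in a $(\Cx)^n$-equivariant family
\[
 \fL\to\fX\to\C^n .
\]
From any such family they obtain a filtration $(F_\ell)_{\ell\in\Z^n}$ of the
space $V$ of sections over the general fibre. Their main theorem
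\cite[Theorem~2.7]{KY} says that, if $H^{\geq1}(\fX,\fL)=0$ and a condition on
fixed points holds, then the leaves $F_\ell/F_{>\ell}$ embed in the space of
sections over the special fibre, and $V$ is the direct sum of the leaves. For the
Bott-Samelson family this would split $V$ into lines. They conjectured the
required vanishing for the line bundles that come from dominant weights.

We settle both the conjecture and the statement that it was meant to prove.

\begin{enumerate}[label=(\Alph*)]
\item \emph{The canonical basis always exists.} For every word $\bi$, reduced or
not, and every line bundle $L_{\mu_1,\ldots,\mu_n}$ on $Z_\bi$, dominant or not,
the leaves have dimension at most one and $V$ is their direct sum
(Theorem~\ref{t:BS}). In particular the construction of \cite{KY} splits every
irreducible unitary representation into lines that depend only on $T$, $B$, and a
reduced word for $w_0$ (Theorem~\ref{t:basis}).

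\item \emph{The vanishing conjecture is false.} For a dominant weight $\lambda$,
the higher cohomology vanishes if and only if
$\la u\lambda,\alpha_{i_j}^\vee\ra\geq-1$ for every $j$ and every product $u$ of a
subword of $(s_{i_{j+1}},\ldots,s_{i_n})$ (Theorem~\ref{t:vanishing}). For a
simple group not of type $A_1$ or $A_2$, it fails for every regular $\lambda$ and
every reduced word for $w_0$.

\item \emph{The basis generalizes the Gelfand-Tsetlin basis.} Its lines are indexed
by the lattice points of the string polytope, which explains and extends the
observation in \cite[Remark~5.1]{KY}. It is compatible with restriction to each
Levi subgroup whose longest element is spelled by an initial segment of $\bi$
(Theorem~\ref{t:levi}). For $\U(N)$ and the standard word it is the
Gelfand-Tsetlin basis.
\end{enumerate}

Statement (A) comes from a new version of the general theorem of Karshon and Yang
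(Theorem~\ref{t:main}). We drop the condition on fixed points, and we replace the
vanishing of cohomology by a log Fano condition on $\fX\to\C^n$ that does not
involve $\fL$ and that every Bott-Samelson family satisfies. Some hypothesis is
necessary, even when the special fibre is toric. The key point is that, on a log
Fano family, a section of \emph{any} line bundle that vanishes on the special
fibre has the form $\sum t_jf_j$ with global sections $f_j$. We prove this by
applying Skoda's division theorem with a singular metric built from the section
that is being divided.

Several earlier results are close to ours. The cohomology of line bundles on Bott
towers is known from \cite{GK,pasquier}. Alexeev and Brion \cite{AB} noted that the
limit of the Borel-Weil bundle need not be globally generated, and Harada, Lee and
Yang \cite{HL,HY} determined when it is; (B) is the corresponding statement about
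cohomology. Kaveh \cite{kaveh} identified string parameters with highest
exponents in Bott-Samelson coordinates. Fujita and Oya \cite{FO1} showed, for
Schubert varieties, that these are also the lowest exponents, for another total
order, of a basis that comes from categorification. The bases in (A) are pointed
with respect to a partial order, a notion familiar from cluster theory. Dual
canonical bases are pointed in cluster coordinates \cite{KK,qin,FO2}, and theta
functions give bases for sections of line bundles on many compactified cluster
varieties \cite{GHKK,mandel,CMMM}. These theories may well offer a second route to
the existence of pointed bases on $Z_\bi$; we do not use them. Finally, in families of
Fano varieties with terminal $\Q$-factorial singularities, de Fernex and Hacon
\cite{dFH} and Totaro \cite{totaro} proved that sections extend from the special
fibre. In our log Fano families they need not extend.

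Section~\ref{sec:filtrations} treats general families and Section~\ref{sec:BS}
treats Bott-Samelson families. In Section~\ref{sec:basis} we obtain the canonical
basis and prove (C), and in Section~\ref{sec:vanishing} we prove (B).
Section~\ref{sec:examples} contains three examples. The division theorem is
proved in Appendix~\ref{app:division}, which is independent of the rest of the
paper apart from Definition~\ref{d:logfano}.

\section{Filtrations from log Fano families}\label{sec:filtrations}

In this section we recall the filtration of \cite[\S2]{KY} and give a criterion
for its leaves to split the space of sections. All sections are holomorphic.

\subsection*{Equivariant families and their filtrations}\

Let $\TT=(\Cx)^n$ act on $\C^n$ in the standard way. An \textbf{equivariant
family} consists of a connected complex manifold $\fX$ with a holomorphic
$\TT$-action, an equivariant proper holomorphic submersion
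$\pi=(t_1,\ldots,t_n)\colon\fX\to\C^n$, and an equivariant holomorphic line bundle
$\fL$ on $\fX$. We write $L_t\to X_t$ for the fibre over $t$; by Ehresmann's lemma
$X_t$ is connected. Put $\zero=(0,\ldots,0)$, $\one=(1,\ldots,1)$, and
\[
 \fX_\reg=\pi^{-1}(\TT),\qquad V=\Gamma(X_\one,L_\one),\qquad M=\Gamma(\fX,\fL).
\]

Each $f\in V$ extends uniquely to a $\TT$-invariant section $\tilde f$ over
$\fX_\reg$, called its \textbf{sweep}. For $\ell\in\Z^n$, let
\[
 F_\ell=\{f\in V \mid t^{-\ell}\tilde f \text{ extends to }\fX\}.
\]
Order $\Z^n$ coordinatewise and let $e_1,\ldots,e_n$ be its standard basis. The
spaces $F_\ell$ decrease as $\ell$ increases. Put
\[
 F_{>\ell}=\sum_{\ell'>\ell}F_{\ell'}=F_{\ell+e_1}+\cdots+F_{\ell+e_n}.
\]
The quotients $F_\ell/F_{>\ell}$ are the \textbf{leaves}.

The torus acts on $M$ by $(\tau f)(x)=\tau\cdot f(\tau^{-1}x)$. Let $M_\ell$ be the
weight space on which $\tau$ acts by $\tau^\ell$. The map
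$f\mapsto t^{-\ell}\tilde f$ is an isomorphism $F_\ell\to M_\ell$ whose inverse is
restriction to $X_\one$. Following it by restriction to $X_\zero$, we get a map
\[
 \Phi_\ell\colon F_\ell\to\Gamma(X_\zero,L_\zero)
\]
with values in the weight space of weight $\ell$. Averaging over $(S^1)^n$ gives
projections
\[
 p_\ell\colon M\to M_\ell,\qquad
 p_\ell(f)=\int_{(S^1)^n}\tau^{-\ell}\,(\tau f)\,d\tau ,
\]
which satisfy $p_\ell(t_jf)=t_j\,p_{\ell+e_j}(f)$. If another group acts on
$\fL\to\fX$, commuting with $\TT$ and preserving $\pi$, then all of these
constructions are equivariant for it.

\subsection*{The log Fano condition}\

Let $\omega$ denote the canonical bundle of $\fX$.

\begin{Definition}\label{d:logfano}
A proper holomorphic submersion $\pi\colon\fX\to\C^n$ is \textbf{log Fano at the
origin} if, on some neighbourhood of $X_\zero$, there exist a line bundle $\fA$
and a section $\theta$ of $\omega^{-m}\otimes\fA^{-1}$, for some integer
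$m\geq1$, such that
\begin{enumerate}[label=(\roman*)]
\item the restriction of $\fA$ to $X_\zero$ is ample, and
\item the function $|\theta|^{-2c}$ is locally integrable on $X_\zero$ for some
$c>1/m$.
\end{enumerate}
\end{Definition}

In the language of birational geometry, $X_\zero$ carries a klt log Fano boundary,
$\frac1m\Div\theta$, that extends to a neighbourhood of $X_\zero$ in $\fX$. We do
not ask for $\theta$ to be invariant.

\subsection*{Splitting by the leaves}\

\begin{Theorem}\label{t:main}
Let $\fL\to\fX\to\C^n$ be an equivariant family. For each $\ell$, choose a
complement $V_\ell$ of $F_{>\ell}$ in $F_\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $V=\sum_\ell V_\ell$ and $F_\ell=\sum_{\ell'\geq\ell}V_{\ell'}$.
\item If $\pi$ is log Fano at the origin, then $\ker\Phi_\ell=F_{>\ell}$ for all
$\ell$, and the sums in \textup{(a)} are direct. Thus each leaf embeds in the
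corresponding weight space of $\Gamma(X_\zero,L_\zero)$, and
$V\cong\bigoplus_\ell F_\ell/F_{>\ell}$.
\end{enumerate}
\end{Theorem}

Part (a) is Proposition~\ref{p:span}, and part (b) is Propositions~\ref{p:embed}
and~\ref{p:independent}. In \cite{KY}, part (a) is proved under a condition on the
isotropy weights at a fixed point. The passage from a division theorem to part (b)
follows their strategy.

\begin{Proposition}\label{p:span}
For every equivariant family, part \textup{(a)} of Theorem~\ref{t:main} holds.
\end{Proposition}

\begin{proof}
By Grauert's theorem $\pi_*\fL$ is coherent, so by Cartan's Theorem~A its stalk at
$\one$ is generated by global sections. The sweep of an element of $V$ defines a
germ in this stalk. Hence restriction $M\to V$ is onto.

For $f\in M$, the map $\tau\mapsto(\tau f)|_{X_\one}$ is a holomorphic map from
$\TT$ to the finite dimensional space $V$. Its Laurent coefficients are the
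vectors $p_\ell(f)|_{X_\one}\in F_\ell$. Evaluating at $\tau=\one$ shows that
$f|_{X_\one}\in\sum_\ell F_\ell$. So $V=\sum_\ell F_\ell$, and it remains to prove
the formula for $F_\ell$.

A non-zero section over the connected manifold $\fX$ is not divisible by all
powers of $t_j$. The decreasing sequence $F_{\ell+ke_j}$, $k\geq0$, therefore has
zero intersection, and so it is eventually zero. It follows that only finitely
many $\ell'\geq\ell$ have $F_{\ell'}\neq0$. The formula now follows by descending
induction from $F_{\ell'}=V_{\ell'}+\sum_jF_{\ell'+e_j}$.
\end{proof}

\begin{Proposition}\label{p:embed}
If $\pi$ is log Fano at the origin, then $\ker\Phi_\ell=F_{>\ell}$.
\end{Proposition}

\begin{proof}
If $f\in F_{\ell+e_j}$, then $t^{-\ell}\tilde f$ is divisible by $t_j$, so
$\Phi_\ell(f)=0$. Conversely, suppose that $\Phi_\ell(f)=0$. By
Theorem~\ref{t:division}, $t^{-\ell}\tilde f=\sum_jt_jf_j$ with $f_j\in M$. Apply
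$p_\ell$ and restrict to $X_\one$ to get
\[
 f=\sum_j p_{\ell+e_j}(f_j)|_{X_\one}\in\sum_jF_{\ell+e_j}. \qedhere
\]
\end{proof}

\begin{Proposition}\label{p:independent}
If $\ker\Phi_\ell=F_{>\ell}$ for all $\ell$, then the sum $\sum_\ell V_\ell$ is
direct.
\end{Proposition}

\begin{proof}
Suppose that $\sum_{\ell\in I}f_\ell=0$, where $I$ is finite and non-empty and
$0\neq f_\ell\in V_\ell$. Let $\sigma_\ell\in M$ extend $t^{-\ell}\tilde f_\ell$.
No $\sigma_\ell$ vanishes identically on the connected manifold $X_\zero$, so there
is a point $x\in X_\zero$ at which none of them vanishes. Choose
$k\in\Z_{>0}^n$ so that the integers $\la k,\ell\ra$, $\ell\in I$, are distinct.
Since $\pi$ is a submersion, there is a holomorphic disc $z\mapsto c(z)$ in $\fX$
with $c(0)=x$ and $\pi(c(z))=(z^{k_1},\ldots,z^{k_n})$. For $z\neq0$ we have
$\sum_\ell z^{\la k,\ell\ra}\sigma_\ell(c(z))=0$. This is impossible, because the
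summands have distinct orders at $z=0$.
\end{proof}

\section{Bott-Samelson families}\label{sec:BS}

In this section $\bi=(i_1,\ldots,i_n)$ is an arbitrary word and
$\mu_1,\ldots,\mu_n$ are arbitrary weights of $T$, viewed as characters of $B$.

\subsection*{The family and a chart}\

We recall the construction of \cite[\S3]{KY}. Fix a homomorphism
$S\colon\Cx\to H$ and an integer $q>0$ such that $\la\alpha_i,S\ra=q$ for all $i$;
here $S(t)^\mu=t^{\la\mu,S\ra}$. The maps $\psi_t(b)=S(t)bS(t)^{-1}$ extend to a
morphism $\C\times B\to B$, and $\psi_0$ is the projection $B\to H$. Let $B^n$ act
on $\C^n\times P_{i_1}\times\cdots\times P_{i_n}$ by
\[
 (t;p_1,\ldots,p_n)\cdot b=
 \bigl(t;\,p_1b_1,\ \psi_{t_2}(b_1)^{-1}p_2b_2,\ \ldots,\
 \psi_{t_n}(b_{n-1})^{-1}p_nb_n\bigr),
\]
and let $\fX$ be the quotient. The sections of the line bundle
$\fL=\fL_{\mu_1,\ldots,\mu_n}$ are the functions that satisfy
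$f((t;p)\cdot b)=b_1^{\mu_1}\cdots b_n^{\mu_n}f(t;p)$. The action
\[
 (h,\tau)\cdot(t;p)=\bigl(\tau t;\ hS(\tau_1)p_1,\ S(\tau_2)p_2,\ \ldots,\
 S(\tau_n)p_n\bigr)
\]
of $H\times\TT$ descends to $\fX$ and $\fL$, and we get an equivariant family with a
commuting action of $H$. The fibre $L_\one\to X_\one$ is the line bundle
$L_{\mu_1,\ldots,\mu_n}\to Z_\bi$, and $X_\zero$ is the Bott tower.

Forgetting the factors $p_n,p_{n-1},\ldots$ in turn exhibits $\fX$ as a tower of
algebraic $\PP^1$-bundles over $\C^n$. Choose a root vector $Y_i$ for $-\alpha_i$
and put $y_i(x)=\exp(xY_i)$. Since $x\mapsto y_i(x)B$ is an affine chart of
$P_i/B$, induction along the tower shows that
\[
 (t,x)\mapsto[t;\,y_{i_1}(x_1),\ldots,y_{i_n}(x_n)]
\]
identifies $\C^n\times\C^n$ with a Zariski open set $\fU\subset\fX$. It also
trivializes $\fL$ over $\fU$. In this way we view every $f\in V$ as a polynomial
$\sum_a c_ax^a$. The \textbf{exponents} of $f$ are the $a$ with $c_a\neq0$. Define
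an injective map $a\mapsto\ell(a)$ from $\Z^n$ to itself by
\begin{equation}\label{e:ell}
 \ell_j(a)=\sum_{k=j}^n\bigl(qa_k-\la\mu_k,S\ra\bigr).
\end{equation}
Write $a\preceq b$ if $\ell(a)\leq\ell(b)$, that is, if
\[
 a_j+\cdots+a_n\leq b_j+\cdots+b_n\quad\text{for all } j.
\]
We say that $f$ is \textbf{pointed at $a$} if $f=x^a+\sum_{b\succ a}c_bx^b$.

\begin{Theorem}\label{t:BS}
For every word $\bi$, the map $\fX\to\C^n$ is log Fano at the origin. For any
weights $\mu_1,\ldots,\mu_n$ and any $H$-invariant complements $V_\ell$ of
$F_{>\ell}$ in $F_\ell$, there is a finite set $\Lambda\subset\Z^n_{\geq0}$ with
the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $V_\ell$ is zero unless $\ell=\ell(a)$ with $a\in\Lambda$. For
$a\in\Lambda$, the space $V_{\ell(a)}$ is a line, spanned by a weight vector $f_a$
that is pointed at $a$.
\item The $f_a$ form a basis of $V$, and those with $\ell(a)\geq\ell$ form a basis
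of $F_\ell$.
\item The set $\Lambda$ consists of the lexicographically largest exponents of the
non-zero elements of $V$.
\end{enumerate}
\end{Theorem}

We prove this at the end of the section.

\subsection*{The filtration in coordinates}\

Each hypersurface $\{t_j=0\}$ is irreducible and meets $\fU$. So the complement of
$\fX_\reg\cup\fU$ has codimension at least two, and by Hartogs' theorem
\begin{equation}\label{e:hartogs}
 \text{every section of a line bundle over $\fX_\reg\cup\fU$ extends to $\fX$.}
\end{equation}

For $1\leq j\leq n$ and $c\in\Z$, let $F^j_c$ be the space of those $f\in V$ all of
whose exponents satisfy $\ell_j(a)\geq c$.

\begin{Lemma}\label{l:coordinates}
On $\fU$, the torus acts by $t_j\mapsto\tau_jt_j$ and
$x_j\mapsto(\tau_1\cdots\tau_j)^{-q}x_j$. The group $H$ acts on the monomial $x^a$
with weight $\sum_j(a_j\alpha_{i_j}-\mu_j)$. The sweep of $f=\sum c_ax^a$ is
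\begin{equation}\label{e:sweep}
 \tilde f(t,x)=f\bigl(S(t_1)^{-1}y_{i_1}(x_1),\ldots,S(t_n)^{-1}y_{i_n}(x_n)\bigr)
 =\sum_a c_a\,t^{\ell(a)}x^a .
\end{equation}
We have $F_\ell=F^1_{\ell_1}\cap\cdots\cap F^n_{\ell_n}$. For $f\in F_\ell$, the
section $\Phi_\ell(f)$ is $c_ax^a$ if $\ell=\ell(a)$, and is zero if $\ell$ is not
of this form.
\end{Lemma}

\begin{proof}
Let $h_1,\ldots,h_n\in H$, and put $b_j=h_1\cdots h_j$ and
$x_j'=b_j^{-\alpha_{i_j}}x_j$. Since every $\psi_t$ is the identity on $H$,
\[
 \bigl(t;\,h_1y_{i_1}(x_1),\ldots,h_ny_{i_n}(x_n)\bigr)
 =\bigl(t;\,y_{i_1}(x'_1),\ldots,y_{i_n}(x'_n)\bigr)\cdot(b_1,\ldots,b_n).
\]
This gives the two actions and, with $h_j=S(t_j)^{-1}$, the formula
\eqref{e:sweep}. By \eqref{e:hartogs}, $f$ lies in $F_\ell$ exactly when
$\sum c_at^{\ell(a)-\ell}x^a$ is a polynomial. Setting $t=\zero$ in this polynomial
gives $\Phi_\ell(f)$.
\end{proof}

\subsection*{The family is log Fano}\

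We use the anticanonical section of Mehta and Ramanathan \cite{MR}. The argument is
a relative version of the proof that a single Bott-Samelson manifold is log Fano;
compare \cite{AS}. Let $\fD_j$ be the smooth irreducible hypersurface
$\{p_j\in B\}$ in $\fX$. It meets $\fU$ in $\{x_j=0\}$.

\begin{Lemma}\label{l:anticanonical}
The bundle $\omega^{-1}$ has a section $\sigma$ whose divisor $\fD$ contains every
$\fD_j$ and restricts to a reduced normal crossing divisor on $X_\zero$.
\end{Lemma}

\begin{proof}
Using $dt_1\wedge\cdots\wedge dt_n$, identify $\omega^{-1}$ with the top exterior
power of the tangent bundle along the fibres. Over $\fU$, put
\[
 \sigma=x_1\cdots x_n\,\frac{\partial}{\partial x_1}\wedge\cdots\wedge
 \frac{\partial}{\partial x_n}.
\]
By Lemma~\ref{l:coordinates}, this is invariant under the natural action of $\TT$.

We first extend $\sigma$ over $X_\one=Z_\bi$. This manifold and its chart depend
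only on the root system, so for this step we may take $G$ semisimple and simply
connected. Let $\rho$ be the sum of the fundamental weights. By
\cite[Proposition~2.2.2]{BK}, the anticanonical bundle of $Z_\bi$ is
\[
 \cO\Bigl(\sum_j\fD_j|_{Z_\bi}\Bigr)\otimes L_{0,\ldots,0,\rho}.
\]
The coefficient of the highest weight vector $v_\rho$ in $p_1\cdots p_nv_\rho$ is a
section of the second factor, and it equals $1$ on the chart. So $Z_\bi$ has an
anticanonical section whose divisor on the chart is $x_1\cdots x_n=0$. A polynomial
without zeros is constant, so this section is a constant multiple of $\sigma$.

By invariance $\sigma$ now extends over $\fX_\reg$, and by \eqref{e:hartogs} it
extends over $\fX$. Its divisor contains every $\fD_j$. By
Lemma~\ref{l:coordinates}, the smooth projective variety $X_\zero$ is toric, with
open orbit $\{x_1\cdots x_n\neq0\}$. The restriction of $\sigma$ to it is the wedge
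product of the vector fields that generate the torus. This vanishes to order one
along the toric boundary, which has normal crossings, and nowhere else.
\end{proof}

\begin{Proposition}\label{p:logfano}
The map $\fX\to\C^n$ is log Fano at the origin.
\end{Proposition}

\begin{proof}
The divisor $\fD_j$ is pulled back from a section of the $j$th $\PP^1$-bundle of
the tower, and this section is relatively ample. Hence $\sum k_j\fD_j$ is ample on
$X_\zero$ for suitable integers $k_1\gg\cdots\gg k_n>0$. After multiplying the
$k_j$ by a large integer, we may assume that $\fE=\fD+\sum k_j\fD_j$ is ample on
$X_\zero$ as well. Choose $m\geq2$ with $\fE\leq m\fD$, and put $\fA=\cO(\fE)$. Then
$\omega^{-m}\otimes\fA^{-1}$ has a section $\theta$ with divisor $m\fD-\fE$, and
\[
 0\leq m\fD-\fE\leq(m-1)\fD .
\]
Since $\fD|_{X_\zero}$ is reduced with normal crossings, $|\theta|^{-2c}$ is locally
integrable on $X_\zero$ whenever $1/m<c<1/(m-1)$.
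\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BS}]
By Proposition~\ref{p:logfano}, Theorem~\ref{t:main}(b) applies. In particular
$\Phi_\ell$ is injective on $V_\ell$. By Lemma~\ref{l:coordinates}, a non-zero
$V_\ell$ is therefore a line, $\ell=\ell(a)$ for some $a\in\Z_{\geq0}^n$, and the
line is spanned by a section $f_a$ pointed at $a$. The line is $H$-invariant, so
$f_a$ is a weight vector. This proves (a), and (b) follows from
Theorem~\ref{t:main}.

Because $f_a$ is a weight vector, all of its exponents $b$ have the same value of
$\sum b_j\alpha_{i_j}$, and hence of $\sum b_j$. So $b\succeq a$ gives
$b_1+\cdots+b_k\leq a_1+\cdots+a_k$ for all $k$, and $a$ is the lexicographically
largest exponent of $f_a$. These exponents are distinct and the $f_a$ form a basis,
so (c) follows.
\end{proof}

\begin{Remark}
The vector $a$ is also the smallest exponent of $f_a$ for every total order that
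refines $\preceq$. So the Newton-Okounkov valuation of the flag
$\{x_n=0\}\supset\{x_n=x_{n-1}=0\}\supset\cdots$ also takes exactly the values
$\Lambda$ on $V$, with the coordinates listed in reverse order. For Schubert
varieties and dominant weights, the agreement of this valuation with the highest
term valuation is a theorem of Fujita and Oya \cite{FO1}.
\end{Remark}

\section{The Bott canonical basis}\label{sec:basis}

In this section $\bi$ is a reduced word for $w_0$, the weight $\lambda$ is
dominant, and $(\mu_1,\ldots,\mu_n)=(0,\ldots,0,\lambda)$. Let $v_\lambda$ be a
highest weight vector of $V(\lambda)$. By the Borel-Weil theorem and
\cite[\S5]{demazure}, sending $\xi$ to the function
\begin{equation}\label{e:demazure}
 (p_1,\ldots,p_n)\mapsto\xi(p_1\cdots p_nv_\lambda)
\end{equation}
identifies $V(\lambda)^*$ with $V$. Every irreducible unitary representation of
$K$ arises in this way, and its invariant inner product is unique up to scale. As
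in \cite[\S4]{KY}, we take $V_\ell$ to be the orthogonal complement of $F_{>\ell}$
in $F_\ell$. We call the non-zero $V_\ell$ the \textbf{Bott lines} of $V$.

\subsection*{Existence and indexing}\

\begin{Theorem}\label{t:basis}
The representation $V$ is the direct sum of its Bott lines. These are
$T$-invariant lines that depend only on $T$, $B$, and $\bi$. The leaf
$F_\ell/F_{>\ell}$ is non-zero if and only if
\[
 \ell_j=q(a_j+\cdots+a_n)-\la\lambda,S\ra,\qquad j=1,\ldots,n,
\]
for a lattice point $a$ of the string polytope of $\bi$ and $\lambda$.
\end{Theorem}

\begin{proof}
The spaces $V_\ell$ are $T$-invariant, hence $H$-invariant, so Theorem~\ref{t:BS}
applies. The space $F_{\ell(a)}$ consists of the sections whose exponents are all
$\succeq a$, and $F_{>\ell(a)}$ is the subspace on which the coefficient of $x^a$
vanishes. This description does not involve $S$, and it is unchanged when $v_\lambda$
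or the $Y_i$ are rescaled. So the Bott lines depend only on $T$, $B$, and $\bi$.

Kaveh \cite[Theorem~1]{kaveh} proved that the lexicographically largest exponent of
an element of the dual canonical basis of $V(\lambda)^*$ is its string parameter.
The string parameters are distinct, and they are the lattice points of the string
polytope \cite{littelmann,BZ}. By Theorem~\ref{t:BS}(c), they form the set
$\Lambda$.
\end{proof}

When $q=1$, as can be arranged for $\U(N)$ and for adjoint groups, the map
$a\mapsto\ell(a)$ is unimodular and upper triangular. For $\SU(3)$ and
$\lambda=\rho$ it is the map found by computation in \cite[Remark~5.1]{KY}.

\subsection*{The filtration in terms of the group action}\

Let $V^{\geq c}$ be the sum of the weight spaces of $V$ whose weights $\gamma$
satisfy $\la\gamma,S\ra\geq c$. It is stable under $B$.

\begin{Proposition}\label{p:intrinsic}
For $\xi\in V$, the following are equivalent.
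\begin{enumerate}[label=\textup{(\roman*)}]
\item $\xi\in F^j_c$.
\item $g^{-1}\xi\in V^{\geq c}$ for all $g$ of the form
$y_{i_1}(x_1)\cdots y_{i_{j-1}}(x_{j-1})$.
\item $g^{-1}\xi\in V^{\geq c}$ for all $g\in P_{i_1}\cdots P_{i_{j-1}}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The cosets $gB$ with $g$ as in (ii) are dense in $P_{i_1}\cdots P_{i_{j-1}}B$, so
(ii) and (iii) are equivalent. To compare them with (i), we apply
Theorem~\ref{t:BS} to the doubled word $\bi\bi$, with weights
$(0,\ldots,0,\lambda)$.

The space of sections for $\bi\bi$ is again $V$. Indeed, if $f(p,p')$ is such a
section, then by \eqref{e:demazure} there is, for each $p$, a unique $\xi_p\in V$
with $f(p,p')=\xi_p(p_1\cdots p_np_1'\cdots p_n'v_\lambda)$. The map $p\mapsto\xi_p$
descends to a holomorphic map on the compact connected manifold $Z_\bi$, so it is
constant. Write $\hat\xi(x,x')$ for the polynomial of $\xi$ with respect to
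$\bi\bi$, and $\hat F^j_c$ for the corresponding subspaces. The polynomial of $\xi$
with respect to $\bi$ is $\hat\xi(x,0)$.

Fix $j\leq n$. In \eqref{e:sweep} for $\bi\bi$, put $t_j=z$ and set the other $t_k$
equal to $1$. We find that $\xi\in\hat F^j_c$ if and only if
\[
 \bigl(S(z)g^{-1}\xi\bigr)(g'v_\lambda)=O(z^c)\qquad\text{as } z\to0
\]
for all $g$ as in (ii) and all
$g'=y_{i_j}(x_j)\cdots y_{i_n}(x_n)\,y_{i_1}(x'_1)\cdots y_{i_n}(x'_n)$. The cosets
$g'B$ are dense in $G$, so the vectors $g'v_\lambda$ span $V(\lambda)$. Thus (ii) is
equivalent to $\xi\in\hat F^j_c$.

It remains to show that $\hat F^j_c=F^j_c$. Take a basis of $V$ given by
Theorem~\ref{t:BS} for $\bi\bi$, and let $\xi$ be the member for which $\hat\xi$ is
pointed at $(a,a')$. Since $\hat\xi(x,0)\neq0$, some exponent of $\hat\xi$ has the
form $(b,0)$, and $(b,0)\succeq(a,a')$ forces $a'=0$. So $\xi$ is pointed at $a$
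with respect to $\bi$; denote it by $\xi_a$. We have $\ell_j(a,0)=\ell_j(a)$.

For either word, the space in question is spanned by the $\xi_a$ with
$\ell_j(a)\geq c$. It clearly contains them. Conversely, suppose that a combination
$\sum c_a\xi_a$ involves an index with $\ell_j(a)<c$, and choose such an index that is
minimal for $\preceq$. No other term of the combination contains the monomial
$x^a$, so the combination does not lie in the space.
\end{proof}

\subsection*{Restriction to Levi subgroups}\

For $J\subseteq\{1,\ldots,r\}$, let $G_J\supseteq H$ be the Levi subgroup with
simple roots $\alpha_i$, $i\in J$.

\begin{Theorem}\label{t:levi}
Suppose that $\bi'=(i_1,\ldots,i_m)$ is a reduced word for the longest element of
the Weyl group of $G_J$. Then $V$ is a direct sum of irreducible $G_J$-submodules
whose Bott lines for $\bi'$, taken together, are the Bott lines of $V$ for $\bi$.
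\end{Theorem}

\begin{proof}
Write the isotypic decomposition under $G_J$ as
$V=\bigoplus_\kappa U_\kappa\otimes N_\kappa$, with $U_\kappa$ irreducible. The sum
is orthogonal, and by Schur's lemma each summand carries a product inner product.
We use the same $S$ for $G_J$ as for $G$.

For $j\leq m$, condition (ii) of Proposition~\ref{p:intrinsic} involves only the
action of $G_J$. Applying that proposition to both groups gives
\[
 F^j_c(V)=\bigoplus_\kappa F^j_c(U_\kappa)\otimes N_\kappa .
\]
The product $P_{i_1}\cdots P_{i_m}$ is the parabolic subgroup $G_JB$. So for $j>m$
condition (iii) shows that $F^j_c(V)$ is a $G_J$-submodule, and hence has the form
$\bigoplus_\kappa U_\kappa\otimes N^j_{\kappa,c}$.

Write $\ell=(\ell',\ell'')\in\Z^m\times\Z^{n-m}$. Put
$N_{\kappa,\ell''}=\bigcap_{j>m}N^j_{\kappa,\ell_j}$, and let $N_{\kappa,>\ell''}$
be the sum of these spaces over all indices larger than $\ell''$. Then
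\begin{align*}
 F_\ell&=\bigoplus_\kappa F_{\ell'}(U_\kappa)\otimes N_{\kappa,\ell''},\\
 F_{>\ell}&=\bigoplus_\kappa\bigl(F_{>\ell'}(U_\kappa)\otimes N_{\kappa,\ell''}
   +F_{\ell'}(U_\kappa)\otimes N_{\kappa,>\ell''}\bigr).
\end{align*}
Let $C_{\kappa,\ell''}$ be the orthogonal complement of $N_{\kappa,>\ell''}$ in
$N_{\kappa,\ell''}$. Taking orthogonal complements above, we obtain
\[
 V_\ell=\bigoplus_\kappa(U_\kappa)_{\ell'}\otimes C_{\kappa,\ell''}.
\]
Every $V_\ell$ has dimension at most one, and every $U_\kappa$ is the direct sum of
its Bott lines $(U_\kappa)_{\ell'}$. So $\dim C_{\kappa,\ell''}\leq1$, and the
non-zero spaces $U_\kappa\otimes C_{\kappa,\ell''}$ are the required submodules.
\end{proof}

\begin{Corollary}
Let $K=\U(N)$ and $\bi=(1;\,2,1;\,3,2,1;\,\ldots;\,N-1,\ldots,1)$. Then the Bott
lines of an irreducible representation are the lines spanned by its
Gelfand-Tsetlin basis.
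\end{Corollary}

\begin{proof}
The first $\binom k2$ letters form a reduced word for the longest permutation of
$\{1,\ldots,k\}$. By Theorem~\ref{t:levi}, each Bott line lies in an irreducible
$\U(k)$-submodule for every $k$. Since restriction from $\U(k)$ to $\U(k-1)$ is
multiplicity free, this property characterizes the Gelfand-Tsetlin lines.
\end{proof}

\section{When the higher cohomology vanishes}\label{sec:vanishing}

In this section $\bi$ is any word, $\lambda$ is dominant, and
$\fL=\fL_{0,\ldots,0,\lambda}$. Let $\Sigma_j$ be the set of products of subwords of
$(s_{i_{j+1}},\ldots,s_{i_n})$. Thus $\Sigma_n=\{1\}$ and
$\Sigma_{j-1}=\Sigma_j\cup s_{i_j}\Sigma_j$. By the subword property, $\Sigma_j$ is
closed downwards in the Bruhat order.

\begin{Theorem}\label{t:vanishing}
We have $H^{\geq1}(\fX,\fL)=0$ if and only if
\begin{equation}\label{e:criterion}
 \la u\lambda,\alpha_{i_j}^\vee\ra\geq-1
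 \qquad\text{for all $1\leq j\leq n$ and all $u\in\Sigma_j$.}
\end{equation}
\end{Theorem}

We reduce the question to the Bott tower, where it becomes combinatorial.

\begin{Lemma}\label{l:reduce}
For any equivariant family, $H^{\geq1}(\fX,\fL)=0$ if and only if
$H^{\geq1}(X_\zero,L_\zero)=0$.
\end{Lemma}

\begin{proof}
Let $\fL_k$ be the restriction of $\fL$ to $\{t_1=\cdots=t_k=0\}$. The exact sequences
\[
 0\to\fL_{k-1}\xrightarrow{\ t_k\ }\fL_{k-1}\to\fL_k\to0
\]
show that vanishing passes from $\fL_0=\fL$ to $\fL_n=L_\zero$. Conversely, vanishing
on $X_\zero$ implies vanishing on nearby fibres by semicontinuity, and then on all
fibres by the torus action. So $R^d\pi_*\fL=0$ for $d\geq1$, and the Leray spectral
sequence and Cartan's Theorem~B finish the proof.
\end{proof}

A \textbf{path} is a sequence of weights
$\lambda=\gamma_n,\gamma_{n-1},\ldots,\gamma_0$ with
$\gamma_{j-1}=\gamma_j-a_j\alpha_{i_j}$, where the integers $a_j$ and
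$m_j=\la\gamma_j,\alpha_{i_j}^\vee\ra$ satisfy
\[
 0\leq a_j\leq m_j\qquad\text{or}\qquad m_j<a_j<0 .
\]
In the second case we say that the $j$th step is \textbf{negative}. The vectors $a$
that occur are the lattice points of the twisted cube of \cite{GK}. The next lemma
goes back to \cite{GK,pasquier}.

\begin{Lemma}\label{l:paths}
The dimension of $H^d(X_\zero,L_\zero)$ is the number of paths with exactly $d$
negative steps.
\end{Lemma}

\begin{proof}
Let $X^{(j)}$ be the Bott tower of $(i_1,\ldots,i_j)$ and let $L^{(j)}_\gamma$ be its
line bundle with weights $(0,\ldots,0,\gamma)$. The fibre of $X^{(j)}\to X^{(j-1)}$
is $P_{i_j}/B\cong\PP^1$, and the structure group acts on it through
$\psi_0(b_{j-1})\in H$. On the fibre, $L^{(j)}_\gamma$ has degree
$m=\la\gamma,\alpha_{i_j}^\vee\ra$. Its cohomology there has the $H$-weights
$a\alpha_{i_j}-\gamma$, each once, with $0\leq a\leq m$ in degree zero and $m<a<0$ in
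degree one. So at most one direct image of $L^{(j)}_\gamma$ is non-zero, and it is
the direct sum of the corresponding bundles $L^{(j-1)}_{\gamma-a\alpha_{i_j}}$. Now
use the Leray spectral sequence and induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vanishing}]
By the two lemmas, we must show that \eqref{e:criterion} holds if and only if no
path has a negative step.

In any path, $\gamma_{j-1}$ lies on the segment from $\gamma_j$ to
$s_{i_j}\gamma_j$. By descending induction, $\gamma_j$ lies in the convex hull of
$\Sigma_j\lambda$. So \eqref{e:criterion} gives $m_j\geq-1$, whereas a negative step
requires $m_j\leq-2$.

Now suppose that \eqref{e:criterion} fails. Let $j$ be the smallest index at which
it fails, and put $\alpha=\alpha_{i_j}$. Among the $u\in\Sigma_j$ with
$\la u\lambda,\alpha^\vee\ra\leq-2$, choose one of minimal length, and put
$\gamma=u\lambda$. We construct a path whose $j$th step goes from $\gamma$ to
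$\gamma+\alpha$, and so is negative.

Put $u_j=u$. For $k=j+1,\ldots,n$, let $u_k$ be the shorter of $u_{k-1}$ and
$s_{i_k}u_{k-1}$. Inductively, one of these two elements lies in $\Sigma_k$, so the
shorter one does. In particular $u_n=1$. Put $\gamma_k=u_k\lambda$ for $k\geq j$.
For $k>j$ we have $s_{i_k}u_k>u_k$, so $m_k\geq0$, and the step from $\gamma_k$ to
$\gamma_{k-1}$ is allowed, with $a_k=0$ or $a_k=m_k$. Since $m_j\leq-2$, we may take
$a_j=-1$.

We finish with $a_k=0$ for all $k<j$. For this we need
$\la\gamma+\alpha,\beta^\vee\ra\geq0$, where $\beta=\alpha_{i_k}$. There are two
cases.

Suppose that $\la\alpha,\beta^\vee\ra=0$. If $\la\gamma,\beta^\vee\ra<0$, then
$s_\beta u<u$, so $s_\beta u\in\Sigma_j$. Also
$\la s_\beta u\lambda,\alpha^\vee\ra=\la u\lambda,\alpha^\vee\ra$. This contradicts
the choice of $u$. Hence
$\la\gamma+\alpha,\beta^\vee\ra=\la\gamma,\beta^\vee\ra\geq0$.

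Suppose that $\la\alpha,\beta^\vee\ra\neq0$. Both $u$ and $s_\alpha u$ lie in
$\Sigma_k$. By the choice of $j$, the function $\la\cdot,\beta^\vee\ra$ is at least
$-1$ at both ends of the segment from $\gamma$ to $s_\alpha\gamma$. It is not
constant on this segment, and $\gamma+\alpha$ is an interior point. So the integer
$\la\gamma+\alpha,\beta^\vee\ra$ is greater than $-1$.
\end{proof}

\begin{Corollary}\label{c:regular}
Suppose that the root system is irreducible, $\bi$ is a reduced word for $w_0$, and
$\lambda$ is regular and dominant. Then $H^{\geq1}(\fX,\fL)=0$ if and only if either
the type is $A_1$, or the type is $A_2$ and $\la\lambda,\alpha_{i_1}^\vee\ra=1$.
\end{Corollary}

\begin{proof}
Put $i=i_1$. In type $A_1$, condition \eqref{e:criterion} is clear. In type $A_2$,
the only negative pairing in \eqref{e:criterion} is
$\la s_i\lambda,\alpha_i^\vee\ra=-\la\lambda,\alpha_i^\vee\ra$, for $j=1$.

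In the other types we find $v\geq s_i$ such that the root $v\alpha_i$ is positive and
not simple. Then $u=v^{-1}w_0\leq s_iw_0$ lies in $\Sigma_1$, and
\[
 \la u\lambda,\alpha_i^\vee\ra=-\la-w_0\lambda,(v\alpha_i)^\vee\ra\leq-2
\]
because $-w_0\lambda$ is regular and dominant. Let $k$ be a neighbour of $i$ in the
Dynkin diagram. If they are joined by a multiple edge, take $v=s_is_k$. Otherwise
$s_is_k\alpha_i=\alpha_k$, and there is a third node $l$ adjacent to $k$ or to $i$.
In the first case take $v=s_ls_is_k$, so that $v\alpha_i=s_l\alpha_k$. In the second
take $v=s_is_ks_l$, so that
$v\alpha_i=\alpha_k-\la\alpha_i,\alpha_l^\vee\ra s_i\alpha_l$.
\end{proof}

The example worked out in \cite[\S5]{KY}, the adjoint representation of $\SU(3)$,
is one of the exceptions in Corollary~\ref{c:regular}.

\section{Examples}\label{sec:examples}

\subsection*{A counterexample to the vanishing conjecture}\

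Let $K=\SU(3)$, $\bi=(1,2,1)$, and $\lambda=2\varpi_1$, where $\varpi_1$ is the
highest weight of $\C^3$. With $Y_i=E_{i+1,i}$, the first column of
$y_1(x_1)y_2(x_2)y_1(x_3)$ has the entries $1$, $x_1+x_3$, $x_2x_3$. So $V$ has the
pointed basis
\[
 1,\quad x_1+x_3,\quad(x_1+x_3)^2,\quad x_2x_3,\quad(x_1+x_3)x_2x_3,\quad x_2^2x_3^2 .
\]
There are seven paths without negative steps. Six of them give the exponents at
which these sections are pointed, and the seventh is $a=(0,0,1)$. There is one more
path, $a=(-1,0,2)$. Thus $H^1(X_\zero,L_\zero)\cong\C$, and the higher cohomology of
$\fL$ does not vanish. The six leaves embed in the seven dimensional space
$\Gamma(X_\zero,L_\zero)$, and they miss the section $x_3$.

\subsection*{Bott lines need not be orthogonal}\

Let $K=\SU(4)$ and $\bi=(2,1,3,2,1,3)$, and take $V(\lambda)=\mathfrak{sl}_4$ with
$v_\lambda=E_{14}$. The zero weight space of $V$ is spanned by the diagonal entries
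$d_k$ of $gE_{14}g^{-1}$, where $g=y_{i_1}(x_1)\cdots y_{i_6}(x_6)$. It has the basis
\[
 d_1=-x_2x_4x_6,\qquad d_4=x_3x_4x_5,\qquad
 d_2=(x_2+x_5)(x_1x_3+x_1x_6+x_4x_6).
\]
The exponents of $d_1$ and $d_4$ are incomparable for $\preceq$, and $d_2$ is
pointed at $(1,1,1,0,0,0)$, which is smaller than both. So $\C d_1$ and $\C d_4$ are
Bott lines. Under the trace form they correspond to $E_{11}-\frac14I$ and
$E_{44}-\frac14I$, whose inner product is $-\frac14$.

\subsection*{A toric special fibre is not enough}\

This example shows that the hypothesis in Theorem~\ref{t:main}(b) cannot simply be
omitted. Let $z$ be the coordinate on $\PP^1$. Define a rank three bundle $E$ on
$\PP^1\times\C^3$, with fibre coordinates $(u,v,w)$ over $z\neq\infty$ and
$(u',v',w')$ over $z\neq0$, by
\[
 u'=z^2u+(t_1z+t_2)v+t_3zw,\qquad v'=v/z,\qquad w'=w .
\]
Let $(\Cx)^3$ scale $t_j$ with weight $e_j$, and scale $z,u,v,w$ with the weights
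\[
 e_2-e_1,\qquad 0,\qquad e_2-2e_1,\qquad e_2-e_1-e_3 .
\]
The gluing is homogeneous, so $E$ is equivariant. Let $\fX$ be the bundle of
hyperplanes in $E$ and let $\fL=\cO(1)$, so that the sections of $\fL$ are those of
$E$. The three non-zero weights above form a basis of $\Z^3$, so the action makes
$X_\zero$ a projective toric threefold.

A section of $E$ has the form $v=v_0+v_1z$, $w=w_0$, $u=-t_1v_1$, where
$v_0,v_1,w_0$ are functions of $t$ subject to
\[
 t_1v_0+t_2v_1+t_3w_0=0 .
\]
Hence $\dim V=2$, and $\bigoplus_\ell M_\ell$ is the module of polynomial relations
among $t_1,t_2,t_3$. This module is minimally generated by the three Koszul
relations, and they all vanish at $t=\zero$. So $\bigoplus_\ell F_\ell/F_{>\ell}$ has
dimension three, while every $\Phi_\ell$ is zero. Both conclusions of
Theorem~\ref{t:main}(b) fail.

\appendix
\section{A division theorem for log Fano families}\label{app:division}

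Here we prove the theorem that was used in Proposition~\ref{p:embed}. It takes the
place of the holomorphic Hadamard lemma of \cite[Theorem~A.1]{KY}, which assumes the
vanishing of higher cohomology. No group action is involved.

\begin{Theorem}\label{t:division}
Let $\pi=(t_1,\ldots,t_n)\colon\fX\to\C^n$ be a proper holomorphic submersion with
connected fibres that is log Fano at the origin, and let $\fL$ be any holomorphic
line bundle on $\fX$. If $f\in\Gamma(\fX,\fL)$ vanishes on $X_\zero$, then
$f=\sum_jt_jf_j$ for some $f_j\in\Gamma(\fX,\fL)$.
\end{Theorem}

We rely on two published results. In the first, the squared norm of a top degree
form with values in a Hermitian line bundle is a measure, so no volume form is
needed.

\begin{Theorem}[Skoda {\cite{skoda}}; see also {\cite[Ch.~VIII, \S9]{demailly}}]
\label{t:skoda}
Let $\Omega$ be a Stein manifold, let $N$ be a line bundle on $\Omega$ with a smooth
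Hermitian metric of semipositive curvature, let $g=(g_1,\ldots,g_n)$ be holomorphic
functions without common zeros, and let $\varepsilon>0$. If $f$ is a holomorphic
section of $\omega_\Omega\otimes N$ with
$\int_\Omega\|f\|^2|g|^{-2(n+\varepsilon)}<\infty$, then $f=\sum g_jf_j$ for
holomorphic sections $f_j$ with
$\int_\Omega\|f_j\|^2|g|^{-2(n-1+\varepsilon)}<\infty$.
\end{Theorem}

\begin{Theorem}[Demailly and Koll\'ar {\cite[Theorem~0.2]{DK}}]\label{t:DK}
Let $g$ be a holomorphic function on a complex manifold, let $Q$ be a compact
subset, and suppose that $|g|^{-2c}$ is integrable near $Q$. Let $0<c'<c$. If
holomorphic functions $g_\nu$ converge locally uniformly to $g$, then
$|g_\nu|^{-2c'}$ converges to $|g|^{-2c'}$ in $L^1$ on a neighbourhood of $Q$.
\end{Theorem}

The use of sections to define singular metrics is a familiar device from the
extension of pluricanonical forms, as in \cite{siu}. Here it lets us absorb all but
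a small fraction of $\fL$, and that fraction is dominated by $\fA$.

\begin{proof}[Proof of Theorem~\ref{t:division}]
We may assume that $f$ is not identically zero. Let $\fA$, $\theta$, $m$ be as in
Definition~\ref{d:logfano}. The connected open sets $\fX_R=\{|t|<R\}$ form a basis of
relatively compact neighbourhoods of $X_\zero$. We will shrink $R$ finitely many
times, so that all the objects below are defined near the closure of $\fX_R$. A
Hermitian metric is written locally as $|\cdot|^2e^{-\phi}$.

\emph{Step 1: smooth metrics.}
Extend a positively curved metric on $\fA|_{X_\zero}$ smoothly to a neighbourhood of
$X_\zero$, and multiply it by $e^{-C|t|^2}$. The form
$i\partial\bar\partial|t|^2$ is semipositive, and its kernel along $X_\zero$ is the
tangent bundle of $X_\zero$. So for large $C$ and small $R$ we get a metric
$\phi_\fA$ with positive curvature on the closure of $\fX_R$. Let $\phi_\fL$ be any
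smooth metric on $\fL$. Choose $0<\delta<1$ so small that
\[
 \delta\, i\partial\bar\partial\phi_\fL+\tfrac1m\, i\partial\bar\partial\phi_\fA\geq0
 \qquad\text{on }\fX_R .
\]

\emph{Step 2: a Stein open set.}
For large $k$, the bundle $\fA^k|_{X_\zero}$ has a non-zero section and no higher
cohomology. By Grauert's base change theorem, this section extends to a section
$\eta$ near $X_\zero$. The function
\[
 -\log\bigl(|\eta|^2e^{-k\phi_\fA}\bigr)+(R^2-|t|^2)^{-1}
\]
is a strictly plurisubharmonic exhaustion of $\fX_R\smallsetminus\{\eta=0\}$, so this
set is Stein. The complement of a hypersurface in a Stein manifold is Stein, so
\[
 \Omega=\fX_R\smallsetminus\{t_1\,f\,\theta\,\eta=0\}
\]
is Stein as well. The functions $t_j$ have no common zero on $\Omega$.

\emph{Step 3: the singular metric.}
Put $N=\fL\otimes\omega^{-1}$ and regard $f$ as a section of $\omega\otimes N$. The
local functions
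\[
 \phi=(1-\delta)\log|f|^2+\delta\phi_\fL+\tfrac1m\bigl(\log|\theta|^2+\phi_\fA\bigr)
\]
define a singular metric on $N$: the first two terms give a metric on $\fL$, and the
last gives a metric on $\omega^{-1}$. On $\Omega$ this metric is smooth, and by
Step~1 its curvature is semipositive.

\emph{Step 4: the integral is finite.}
Near each point of $X_\zero$, choose coordinates $(t,z)$, trivializations of the
line bundles, and a closed polydisc $Q$ in the $z$ variables centred at the point.
Finitely many of these charts, with $z \in Q$, cover $\fX_R$ when $R$ is small. By
Definition~\ref{d:logfano}(ii) and Theorem~\ref{t:DK}, the integrals
\[
 \int_Q|\theta(t,z)|^{-2/m}\,dV(z)
\]
are bounded for $t$ near $\zero$. Since $f$ vanishes on $X_\zero$, we have
$|f|\leq C|t|$ in each chart. Take $\varepsilon=\delta/2$. Then
\[
 \frac{|f|^2e^{-\phi}}{|t|^{2(n+\varepsilon)}}
 \leq C'\,\frac{|f|^{2\delta}\,|\theta|^{-2/m}}{|t|^{2n+\delta}}
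 \leq C''\,|t|^{-2n+\delta}\,|\theta|^{-2/m}.
\]
The function $|t|^{-2n+\delta}$ is locally integrable on $\C^n$. By Fubini's theorem,
the left hand side is integrable over $\Omega$ when $R$ is small.

\emph{Step 5: division near $X_\zero$.}
By Theorem~\ref{t:skoda}, $f=\sum t_jf_j$ on $\Omega$, where the $f_j$ are sections
of $\omega\otimes N=\fL$ that are square integrable for the weight
$e^{-\phi}|t|^{-2(n-1+\varepsilon)}$. This weight is locally bounded below on
$\fX_R$ by positive constants. So the $f_j$ are locally square integrable on $\fX_R$,
and they extend holomorphically across the hypersurface
$\fX_R\smallsetminus\Omega$. Thus $f=\sum t_jf_j$ on $\fX_R$.

\emph{Step 6: division on $\fX$.}
The sheaf $\mathcal M=\pi_*\fL$ is coherent. Consider the map
$\mathcal M^{\oplus n}\to\mathcal M$ given by $(t_1,\ldots,t_n)$. It is onto away
from the origin, and by Step~5 its image contains the germ of $f$ at the origin. So
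$f$ is a global section of the image sheaf. The kernel is coherent, so by Cartan's
Theorem~B on $\C^n$, the section $f$ lifts to a global section of
$\mathcal M^{\oplus n}$.
\end{proof}

\end{document}
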